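# Stability of Ising fronts in bistable media under feedback with arbitrary delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary (Ising) front of a bistable FitzHugh-Nagumo medium is studied analytically under time-delayed feedback on both species. When one model parameter is small, the linear problem reduces exactly to a scalar equation, with no expansion in the delay or the gains. We obtain a necessary and sufficient condition for stability in one dimension, for every delay and all nonnegative gains. The stable region is bounded by the nonequilibrium Ising-Bloch (NIB) threshold and by a single oscillatory threshold. The gains that preserve stability for every delay fill an explicit parabolic region. On the Bloch side, feedback on the activator fails beyond a maximal delay, and this bound is sharp near the NIB point. In two dimensions the feedback can create an oscillatory transverse instability that a curvature expansion does not detect.

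## I. INTRODUCTION

Fronts between two stable states organize many of the patterns found in chemical, physical and biological media [1]. In a symmetric bistable medium, a stationary Ising front can give way to two travelling Bloch fronts through the nonequilibrium Ising-Bloch (NIB) bifurcation [2,3]. It can also buckle through a transverse instability. Hagberg and Meron [3] located both instabilities in the FitzHugh-Nagumo model and related them to spirals and labyrinths. For thin fronts without feedback, the bifurcation and the stability were established rigorously in Ref. [4].

Time-delayed feedback [5] offers a way to move these boundaries. He, Ai and Hu [6] applied it to both species, with delay $\tau$ and gains $g_u,g_v$. In a thin-front approximation, and keeping first order in the expansion of the delayed terms, they found

$$\varepsilon_c=\frac{9}{8\delta q^6}\left(\frac{1+\tau g_v}{1+\tau g_u}\right)^2,\qquad \delta_I=\frac{8\varepsilon q^6}{9},\qquad q^2=a+\tfrac12 \tag{1}$$

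for the NIB point and the transverse boundary of the Ising front (the notation is that of Sec. II). From simulations they also concluded that a long delay with weak gain acts like a short delay with strong gain.

Drift induced by delay has been found in several other systems [7]. Kostet *et al.* [8] gave a solvability condition for its onset with two different gains and any delay. Such a condition locates a zero eigenvalue but does not decide stability. For equal gains the whole spectrum follows from the undelayed one through the Lambert function [9], but equal gains do not move the NIB point. Recently Wu and Yi [10] proved stability and Hopf results for layered states of two coupled media. Their delay acts on the activator only, and they leave delays in both species open for their model.

When is the controlled front actually stable? In this work we answer this in one dimension for all delays and all nonnegative gains, and then treat transverse perturbations. The main new step is a monotonicity property. It shows that there is at most one critical frequency, and that eigenvalues cross the imaginary axis there only in the unstable direction.

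## II. BISTABLE MODEL

We use the symmetric model of Ref. [6], on the line or in the plane:

$$u_t=u-u^3-v+\nabla^2u+g_u[u(t-\tau)-u(t)], \tag{2}$$

$$v_t=\varepsilon(u-av)+\delta\nabla^2v+g_v[v(t-\tau)-v(t)]. \tag{3}$$

Here $\varepsilon,\delta>0$ and $\tau\ge0$. The two uniform states of interest are $\pm(u_+,v_+)$, with $u_+=\sqrt{1-1/a}$ and $v_+=u_+/a$. Put

$$m=\sqrt{a\varepsilon/\delta},\qquad s=\min(1,m),\qquad \eta=s/a^2 .$$

Fix $a_*>3/2$ and $M>0$, and let $\gamma=1-3/(2a_*)$. Throughout the paper we assume

$$a\ge a_*,\qquad \eta\le\eta_0,\qquad \eta\le M\varepsilon, \tag{4}$$

where $\eta_0>0$ is small enough. The number $\eta_0$, and all constants implied by $O$, $\lesssim$ and $\asymp$, depend only on $a_*$ and $M$. In particular they do not depend on the feedback.

The parameter $\eta$ is small if either $\varepsilon/\delta$ is small or $a$ is large. The uncontrolled NIB point will turn out to lie at $\varepsilon\asymp\eta$. For large $M$ the last condition in (4) therefore admits the whole Ising side, and the Bloch side down to any chosen fraction of the critical $\varepsilon$.

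**The Ising front.** Let $\xi$ be the coordinate normal to the front, and let $K_0=1-m^{-2}\partial_\xi^2$. The inverse $K_0^{-1}$ is convolution with $(m/2)e^{-m|\xi|}$. A stationary front does not feel the feedback, and it satisfies

$$N(U)\equiv-U''-U+U^3+V=0,\qquad V=a^{-1}K_0^{-1}U. \tag{5}$$

We construct it here because we need estimates that are uniform under (4).

For $0\le v\le v_+$, let $h(v)\in[u_+,1]$ solve $h-h^3=v$. On this branch $3h^2-1\ge2\gamma$. Let $\Omega$ be the increasing solution of $\Omega''=\Omega-h(\Omega)/a$ with $\Omega(0)=0$ and $\Omega(\infty)=v_+$. The right side vanishes at $v_+$ and has bounded slope at least 1. Hence $\Omega$ exists by quadrature, and $v_+-\Omega(t)$, $\Omega'(t)$ and $\Omega''(t)$ are $O(e^{-t}/a)$. Set

$$T=\tanh(\xi/\sqrt2),\quad H=h(\Omega(s|\xi|)),\quad U_0=HT,\quad V_0=\operatorname{sgn}(\xi)\,\Omega(s|\xi|).$$

For $\xi>0$,

$$N(U_0)=\left[-H''T-2H'T'+V_0(1-T^3)\right]+K_0^{-1}(U_0/a-K_0V_0).$$

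The bracket is $O(s/a)$ in $L^2$. If $m\le1$, then $U_0/a-K_0V_0=H(T-\operatorname{sgn}\xi)/a$ is $O(1/a)$ in $L^1$, so the last term is $O(\sqrt m/a)$ in $L^2$. If $m>1$, then $U_0/a-K_0V_0$ is $O(1/a)$ in $L^2$. In both cases $\|N(U_0)\|_{L^2}\lesssim\sqrt\eta$.

Consider $A=-\partial_\xi^2+3U^2-1$, for any odd $U$ with $\|U-U_0\|_\infty\lesssim\sqrt\eta$. Its potential exceeds $3\gamma/2$ outside a fixed interval and tends locally uniformly to $3T^2-1$ as $\eta\to0$. The limiting operator has spectrum $\{0,3/2\}\cup[2,\infty)$ and ground state $T'$.

Normalized eigenfunctions of $A$ with eigenvalue at most $\gamma$ are bounded in $H^2$ and decay exponentially at a uniform rate. Up to sign they must therefore converge to $T'/\|T'\|$, so no two can be orthogonal. Testing with $T'$ shows that one exists. Thus $A$ has an even normalized ground state $\chi$ with

$$A\chi=-\alpha\chi,\qquad A\ge\gamma\ \text{ on }\chi^\perp,\qquad \chi\to T'/\|T'\|\ \text{ in }L^1\cap L^2 . \tag{6}$$

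In particular $N'(U_0)\ge\gamma$ on odd functions. The contraction principle then gives an odd solution of (5) with $\|U-U_0\|_{H^2}\lesssim\sqrt\eta$. This is the Ising front $(U,V)$, and (6) holds for it.

**Perturbations.** A perturbation $(\phi,\psi)$ with growth rate $\lambda$ and transverse wave number $k$ obeys

$$(A+p)\phi+\psi=0,\qquad (K_0+z/m^2)\psi=\phi/a, \tag{7}$$

$$p=k^2+\lambda+g_uw,\qquad z=k^2+\frac{\lambda+g_vw}{\delta},\qquad w=1-e^{-\lambda\tau}. \tag{8}$$

The spectrum consists of those $\lambda$ for which the operator in (7) is not invertible from $H^2\times H^2$ to $L^2\times L^2$.

We call the front *stable in one dimension* if, for $k=0$, the only spectrum in $\operatorname{Re}\lambda\ge0$ is a simple eigenvalue at zero. It is *stable in two dimensions* if, in addition, there is no spectrum in $\operatorname{Re}\lambda\ge0$ for any $k\ne0$. In this half plane

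$$\operatorname{Re}w\ge|w|^2/2,\qquad |\operatorname{Im}w|\le\tau|\operatorname{Im}\lambda|. \tag{9}$$

## III. RESULTS AND DISCUSSION

### A. Front stability and bifurcation in one dimension

We first state the results and then derive them. The medium enters through a single function.

**Result 1.** *There is a function $P(z)$, depending only on $a$ and $m$, with the following properties. It is analytic and bounded on $\operatorname{Re}z\ge0$ and real for real $z$. For $\operatorname{Re}z\ge0$ and $\operatorname{Re}p\ge-\gamma/2$, the spectrum is given, with multiplicities, by*

$$f(\lambda,k)\equiv p-P(z)=0. \tag{10}$$

*Moreover $P(0)=0$, and*

$$r\equiv P'(0)=\frac{\delta\|V'\|^2}{\varepsilon\|U'\|^2}>0,\qquad b\equiv-P''(0)>0. \tag{11}$$

We call $\delta>r$ the Ising side and $\delta<r$ the Bloch side. Define

$$\Delta=g_u-g_v,\qquad J_0=\delta g_u-rg_v,$$

$$\Theta=\delta(1+\tau g_u)-r(1+\tau g_v),\qquad D=b\Delta^2-(\delta-r)^2J_0/\delta . \tag{12}$$

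Then $f_\lambda(0,0)=\Theta/\delta$. The condition $\Theta=0$ is the NIB threshold,

$$\varepsilon=\frac{\|V'\|^2}{\|U'\|^2}\,\frac{1+\tau g_v}{1+\tau g_u}. \tag{13}$$

Equation (13) is a solvability condition of the known type [7,8]. Our main result says what else is needed for stability.

**Result 2.** *Let $g_u,g_v\ge0$. If $\Delta\ne0$, the equation*

$$i\omega+g_u(1-e^{-i\theta})=P\!\left(\frac{i\omega+g_v(1-e^{-i\theta})}{\delta}\right) \tag{14}$$

*has at most one solution with $\omega>0$ and $0<\theta<2\pi$. When it has one, put $\tau_H=\theta/\omega$. When it has none, or when $\Delta=0$, put $\tau_H=\infty$ if $\delta>r$ and $\tau_H=0$ if $\delta\le r$. Then the front is stable in one dimension if and only if*

$$\Theta>0\quad\text{and}\quad\tau<\tau_H . \tag{15}$$

For given gains the stable delays thus form one interval, which may be empty. Once an increase of the delay has destroyed stability, no further increase restores it. The criterion becomes explicit in three cases.

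**Result 3.** *In one dimension:*

*(a) For $g_u,g_v\ge0$, the front is stable for every delay if and only if $\delta>r$ and*

$$b\,(g_u-g_v)^2\le(\delta-r)^2\left(g_u-\frac r\delta\,g_v\right). \tag{16}$$

*(b) For $-\gamma/4\le g_u\le0\le g_v$ and any delay, the front is stable if and only if $\Theta>0$.*

*(c) Let $\delta<r$ and $g_v=0$. If some $g_u\ge0$ makes the front stable, then*

$$0<\tau<\tau_c\equiv\frac{b}{\delta(r-\delta)}. \tag{17}$$

*There is a constant $c_0>0$ such that the converse holds when $r/\delta\le1+c_0$.*

The two species therefore play different roles. With positive feedback on the inhibitor alone, stability depends only on the product $\tau g_v$, so the equivalence of long and short delays proposed in Ref. [6] holds exactly for stability. With feedback on the activator the equivalence fails. A stabilized front always loses stability when the delay is lengthened enough at fixed $\tau g_u$.

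**Reduction to a scalar equation.** We split off the critical mode of $A$, as in the method of Nishiura and Fujii [11], but we do not pass to a singular limit.

Let $R(p)$ equal $(A+p)^{-1}$ on $\chi^\perp$ and zero on $\chi$. For $\operatorname{Re}p\ge-\gamma/2$ it has norm at most $2/\gamma$ and nonnegative real part. Write $\zeta=z/m^2$ and $\phi=\beta\chi-R(p)\psi$. Then (7) becomes

$$[K_0+\zeta+R(p)/a]\,\psi=\beta\chi/a,\qquad (p-\alpha)\beta+\langle\chi,\psi\rangle=0 .$$

For $\operatorname{Re}\zeta\ge0$ the operator in brackets has real part at least $K_0$, so it is invertible. This elimination also applies to the inhomogeneous problem, and it preserves multiplicities. Invertibility thus fails, with a one-dimensional kernel and cokernel, exactly when

$$p=\alpha-G(p,\zeta),\qquad G=a^{-1}\langle\chi,[K_0+\zeta+R(p)/a]^{-1}\chi\rangle . \tag{18}$$

The bound on the real part also gives $|G|\le a^{-1}\langle\chi,K_0^{-1}\chi\rangle$.

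By (6), the Fourier transform of $\chi$ is bounded, and it is bounded away from zero near the origin. Hence

$$\langle\chi,K_0^{-1}\chi\rangle\asymp s,\qquad \langle\chi,K_0^{-3/4}\chi\rangle\lesssim s .$$

Let $K=K_0+R(0)/a$, so that $K_0\le K\lesssim K_0$. The translation mode $(U',V')$ solves (7) at $p=z=0$. Therefore

$$\alpha=G(0,0)=a^{-1}\langle\chi,K^{-1}\chi\rangle\asymp s/a\le\sqrt\eta .$$

Every solution of (18) in the stated range thus has $|p|\lesssim\sqrt\eta$.

The spectral theorem for $K$ gives a probability measure $\sigma$ on $[1,\infty)$ with

$$G(0,\zeta)=\alpha\int\frac{t\,d\sigma(t)}{t+\zeta}=\alpha-\alpha\zeta Q_0(\zeta),\qquad Q_0(\zeta)=\int\frac{d\sigma(t)}{t+\zeta}. \tag{19}$$

Operator monotonicity gives $K^{-3/4}\le K_0^{-3/4}$, whence $\int t^{1/4}d\sigma\lesssim1$. So at least half the mass of $\sigma$ lies in a fixed bounded interval.

Let $\varrho=1+|\zeta|$, and let $\Sigma$ be the sector $|\arg(\zeta+\frac12)|<3\pi/4$. In $\Sigma$ we have $|t+\zeta|\gtrsim t+|\zeta|$ for $t\ge1$, and hence

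$$\|(K+\zeta)^{-1}\chi\|^2=a\alpha\int\frac{t\,d\sigma}{|t+\zeta|^2}\lesssim\frac{a\alpha}{\varrho}.$$

For $p$ in a small fixed disc about zero, a Neumann series extends $G$ to $\Sigma$. It gives

$$|\partial_pG|\lesssim a^{-2}\|(K+\zeta)^{-1}\chi\|^2\lesssim\eta/\varrho .$$

The right side of (18) is therefore a contraction of this disc. Its fixed point $p=P(z)$ is analytic and satisfies $|P-\alpha\zeta Q_0|\lesssim\eta|P|/\varrho$. Consequently

$$P=\alpha\zeta\left[Q_0(\zeta)+O(\eta\varrho^{-2})\right]\quad\text{in }\Sigma . \tag{20}$$

Pairing (7) with $(U',V')$ gives $p\int\phi U'=(\delta/\varepsilon)\,z\int\psi V'$. The limit $z\to0$ yields the formula for $r$ in (11). By (20), $r\asymp\alpha/m^2$, so $r/\delta\asymp\eta/\varepsilon$. This proves Result 1 except for the sign of $b$, which is obtained next.

**Inequalities for $P$.** Write $z=x+iy$ with $x\ge0$, and put $Y=y^2$. Define

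$$Q=\frac Pz,\qquad \kappa=\frac{\operatorname{Im}P}{y},\qquad I=-\frac{\operatorname{Im}Q}{y},\qquad Z=\frac{|Q-\delta|^2}{I}. \tag{21}$$

We regard $\kappa$, $I$ and $Z$ as smooth functions of $(x,Y)$ and denote partial derivatives by subscripts. We claim that

$$\kappa>0,\quad\kappa_Y<0,\qquad I>0,\quad I_x<0,\quad I_Y<0, \tag{22}$$

$$Z_x^2<8ZZ_Y\qquad(Y>0). \tag{23}$$

Sign conditions like (22) are familiar in the singular limit [11]. Inequality (23) is what allows feedback on both species.

The claims do not depend on units. We measure $z$ in units of $m^2$, $P$ in units of $\alpha$, and $\delta$ in units of $\alpha/m^2$. In these reduced units $Q=Q_0+O(\eta\varrho^{-2})$, and (4) gives $\delta\gtrsim1$.

Suppose $\Phi$ is analytic in $\Sigma$, real on the real axis, and $O(\varrho^{-n})$. Then $\operatorname{Im}\Phi/y=O(\varrho^{-n-1})$ for $x\ge0$. Each $\partial_x$ applied to $\operatorname{Re}\Phi$ or $\operatorname{Im}\Phi/y$ gains a factor $\varrho^{-1}$, and each $\partial_Y$ gains $\varrho^{-2}$. This follows from Cauchy's estimates on discs of radius $\asymp\varrho$, applied directly when $|y|\gtrsim\varrho$ and to the Taylor series about $x$ otherwise.

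For $Q_0$ the quantities $I$ and $\kappa$ equal $\int|t+z|^{-2}d\sigma$ and $\int t|t+z|^{-2}d\sigma$. Since $\sigma$ has half its mass in a fixed interval, they obey

$$I\asymp\varrho^{-2},\qquad \kappa\gtrsim\varrho^{-2},\qquad -I_x,\ -I_Y,\ -\kappa_Y\gtrsim\varrho^{-4}. \tag{24}$$

Replacing $Q_0$ by $Q$ changes each quantity by at most $O(\eta)$ times its stated bound. Thus (24) holds for $Q$, and (22) follows.

For (23) we need two further estimates. The first concerns $Z_Y$. The function $1/(Q_0-\delta)+1/\delta$ maps the upper half plane into itself and behaves as $-1/(\delta^2z)$ when $z\to i\infty$. By the Herglotz representation [12] it equals $\int(t-z)^{-1}d\nu(t)$, where $\nu$ is a positive measure on $\mathbb R$ of mass $\delta^{-2}$. For $Q_0$ we therefore have $1/Z=\int|t-z|^{-2}d\nu$, and the Cauchy-Schwarz inequality gives

$$Z_Y=Z^2\int|t-z|^{-4}d\nu\ge\delta^2 .$$

Since $Z=(\operatorname{Re}Q-\delta)^2/I+YI$, replacing $Q_0$ by $Q$ changes $Z_Y$ by $O(\eta(1+\delta^2))$. Hence

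$$Z_Y\ge\delta^2/2,\qquad Z_Y/Z\gtrsim\varrho^{-2}. \tag{25}$$

For the second estimate, let $W=\operatorname{Im}\Phi/y$ for an analytic $\Phi$. The Cauchy-Riemann equations give $\Phi'=W+2YW_Y+iyW_x$, so

$$|\Phi'|^2-W^2=Y\left(4WW_Y+4YW_Y^2+W_x^2\right). \tag{26}$$

For $\Phi=Q_0$ the left side is nonpositive, by (19). Passing to $\Phi=Q$ changes the bracket by $O(\eta\varrho^{-7})$. Thus, for a constant $C$,

$$|Q'|^2/I^2\le1+C\eta Y\varrho^{-2}. \tag{27}$$

Now take $\Phi=1/(Q-\delta)$. Then $W=1/Z$ and $|\Phi'|/W=|Q'|/I$. Equations (26) and (27) give

$$Z_x^2/Z^2\le4Z_Y/Z+C\eta\varrho^{-2}.$$

Together with (25), this proves (23).

We record some consequences. On the real axis $Q'=-I$, so $Q$ decreases strictly from $r$ to $0$, and $b=2I(0)>0$. Also $\kappa\le P'(x)\le Q(x)$. On the imaginary axis $\operatorname{Re}Q=\kappa\le r$, so the maximum principle gives $\operatorname{Re}Q<r$ for $x>0$. In summary,

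$$0<\kappa\le r,\qquad I\le b/2,\qquad \operatorname{Re}P=x\kappa+|z|^2I, \tag{28}$$

$$\operatorname{Re}P=x\operatorname{Re}Q+YI<rx+bY/2\qquad(x>0). \tag{29}$$

**The critical frequency.** Let $k=0$ and $g_u,g_v\ge0$.

If $\Delta=0$, then $\Theta$ has the sign of $\delta-r$, and (10) reads $z(Q-\delta)=0$. For $\delta>r$ this forces $z=0$, and then $\lambda=0$ by (9). For $\delta\le r$ we have $\Theta\le0$, which excludes stability as noted below. So we may assume $\Delta\ne0$.

Solving $P=\lambda+g_uw$ and $\delta z=\lambda+g_vw$ gives

$$w=\frac{z(Q-\delta)}{\Delta},\qquad \lambda=\frac{\delta g_uz-g_vP}{\Delta}. \tag{30}$$

A root $\lambda=i\omega\ne0$ requires $y\ne0$. By conjugation we take $y>0$ and allow either sign of $\omega$. The point $z$ must lie on the curve

$$\Gamma:\quad \delta g_ux=g_v\operatorname{Re}P .$$

By (28), $\Gamma$ is empty if $g_u=0$. Let $g_u>0$ and put $J=\delta g_u-g_v\kappa$. On $\Gamma$ we have $xJ=g_v|z|^2I$. Hence $J>0$ there; this is immediate when $g_v=0$.

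The $x$ derivative of $\delta g_ux-g_v\operatorname{Re}P$ on $\Gamma$ is

$$L\equiv\operatorname{Re}(\delta g_u-g_vP')=J-2g_vY\kappa_Y\ge J>0 .$$

The expression $\delta g_ux-g_v\operatorname{Re}P$ is nonpositive at $x=0$ and positive for large $x$. So $\Gamma$ is a smooth graph $x(Y)$ over $0<Y<\infty$.

Let a dot denote $d/dY$ along $\Gamma$. Since $\partial_Y\operatorname{Re}P=-\kappa_x/2$, we have $2L\dot x=-g_v\kappa_x$. Therefore

$$\dot J=-g_v\kappa_Y+2L\dot x^2\ge2J\dot x^2 .$$

Inequality (23) now gives the monotonicity property

$$\frac{d}{dY}(JZ)\ge J\left(2Z\dot x^2+Z_x\dot x+Z_Y\right)>0. \tag{31}$$

On $\Gamma$ we also have $\delta x=g_v\operatorname{Re}w$ and $\operatorname{Re}P=g_u\operatorname{Re}w$. With (28) these give $J\operatorname{Re}w=\delta|z|^2I$, while (30) gives $|w|^2=|z|^2IZ/\Delta^2$. Thus

$$|1-w|^2-1=\frac{|z|^2I}{J\Delta^2}\left(JZ-2\delta\Delta^2\right). \tag{32}$$

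Solutions of (14) correspond to zeros of (32). By (31) there is at most one.

Suppose $J_0\ge0$. Since $P$ is bounded and $P(x)<rx$ for $x>0$, the curve $\Gamma$ tends to $z=0$ as $Y\to0$. Then $JZ$ increases from $2J_0(\delta-r)^2/b$ to infinity. Hence

$$\text{for } J_0\ge0,\ \text{Eq. (14) has a solution if and only if } D>0. \tag{33}$$

To find the direction of crossing we use the standard modulus argument for delay equations [13]. Because $L>0$, Eq. (30) locally defines $1-w$ as an analytic function $E(\lambda)$. The dispersion relation becomes $e^{-\lambda\tau}=E(\lambda)$. At a root $\lambda=i\omega$,

$$\operatorname{Re}\frac{d\tau}{d\lambda}=\frac1\omega\frac{d}{d\omega}\ln|E(i\omega)| .$$

Along $\Gamma$, $|\omega|=yJ/|\Delta|$ has positive derivative. By (31) and (32), so does $|E|$ at the crossing. The right side is therefore positive. At each of the delays $(\theta+2\pi j)/|\omega|$, $j=0,1,\dots$, a simple pair of roots crosses into the right half plane. No other nonzero root ever lies on the imaginary axis.

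**Proof of Result 2.** The front is stable exactly when $F(\lambda)=f(\lambda,0)/\lambda$ has no zero with $\operatorname{Re}\lambda\ge0$. Such zeros satisfy $|\lambda|\le2g_u+\sup|P|$. Their number can therefore change only through the imaginary axis, and stability is an open condition on the parameters.

We have $F(0)=\Theta/\delta$ and $F(+\infty)=1$, so $\Theta>0$ is necessary. At $\tau=0$, $F=1-Q(\lambda/\delta)/\delta$. Since $I>0$, this has no zero if $\delta>r$, and exactly one simple real zero if $\delta\le r$.

Let $\delta>r$ and $\Theta>0$. As $\Theta$ is linear in the delay, it is positive for all smaller delays. Only the crossings found above can occur, and stability is equivalent to $\tau<\tau_H$.

Let $\delta\le r$ and $\Theta>0$. Then $J_0>0$ and $\tau>\tau_P\equiv(r-\delta)/J_0$. At the delay $\tau_P$,

$$f_{\lambda\lambda}(0,0)=\frac{b(1+g_v\tau_P)^2}{\delta^2}-\frac{J_0\tau_P^2}{\delta}=\frac{D}{J_0^2}. \tag{34}$$

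For $D\ne0$, a simple real zero $\lambda\simeq-2\Theta J_0^2/(\delta D)$ of $F$ passes through the origin at $\tau_P$. There are three cases.

- If $D>0$, this zero moves to the left. The number of zeros with positive real part at delay $\tau$ is then twice the number of critical delays below $\tau$. By (33), stability is equivalent to $\tau<\tau_H$.
- If $D<0$, it moves to the right, and at least two unstable zeros remain.
- If $D=0$, a small proportional reduction of both gains makes $D<0$. By openness the front is not stable.

In the last two cases $\tau_H=0$ by (33). This proves Result 2.

**Proof of Result 3.** (a) Stability for every delay requires $\delta>r$ and $J_0\ge0$. By (33) it then also requires $D\le0$; for $\Delta=0$ this inequality is automatic. Conversely, $\delta>r$ and $D\le0$ imply $J_0\ge0$, so $\Theta>0$ and $\tau_H=\infty$.

(b) Here $\operatorname{Re}p\ge-\gamma/2$, so Result 1 applies, and $\Theta>0$ is necessary as before. Suppose $\Theta>0$. We keep $k$ arbitrary for later use. By (9) and (28), a root with $\operatorname{Re}\lambda\ge0$ satisfies

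$$(1+\tau g_u)|\operatorname{Im}\lambda|\le|\operatorname{Im}p|=\kappa|y|\le\frac r\delta(1+\tau g_v)|\operatorname{Im}\lambda| .$$

Hence $\lambda$ is real. Then $0\le w\le\tau\lambda$, and

$$(1-r)k^2+\Theta\lambda/\delta\le p-rz=P(z)-rz\le0, \tag{35}$$

where the last inequality is strict if $z>0$. For $k=0$ this forces $\lambda=0$.

(c) Write $g=g_u$. By Result 2 and (33), stability is equivalent to

$$g>g_*\equiv\frac{(r-\delta)^2}{b},\qquad \tau_P=\frac{r-\delta}{\delta g}<\tau<\tau_H .$$

Now $\Gamma$ is the imaginary axis and $\omega=\delta y$. Equation (30) reads

$$Q(iy)-\delta=\frac{2g}{y}\sin(\theta/2)\,e^{-i\theta/2}. \tag{36}$$

We return to reduced units, in which $Z(0)=2(r-\delta)^2/b\lesssim1$. By (25), $Z/Z(0)-1\gtrsim Y$. With (27) and $I\le b/2$ we obtain, at all points $z\ne0$ of the imaginary axis,

$$\left|\frac{Q'}{Q-\delta}\right|^2=\frac{|Q'|^2}{I^2}\,\frac IZ<\frac{b^2}{4(r-\delta)^2}.$$

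The phase of $Q-\delta$ starts at zero, stays in $(-\pi,0)$, and reaches $-\theta/2$ at the crossing. Integration gives $\theta<by/(r-\delta)$, that is, $\tau_H<\tau_c$. This proves (17).

For the converse, note that on the imaginary axis

$$|Q-\delta|^2-(r-\delta)^2=(r-\kappa)^2+YI^2-2(r-\delta)(r-\kappa).$$

By (24) and the boundedness of $\kappa$ and $\kappa_Y$, we have $r-\kappa\asymp Y/(1+Y)$ and $(r-\kappa)^2+YI^2\gtrsim Y/(1+Y)$. The right side is thus nonnegative when $r/\delta\le1+c_0$. Equation (36) then gives

$$r-\delta\le|Q-\delta|<g\theta/y=g\delta\tau_H .$$

So $\tau_P<\tau_H$ for every $g>g_*$. Given $\tau\in(0,\tau_c)$, the gain $(r-\delta)/(\delta\tau)$ exceeds $g_*$ and has $\tau_P=\tau$. Since $\tau_H$ is continuous in $g$, any slightly larger gain stabilizes the front. This proves Result 3.

**Relation to the NIB bifurcation.** Bloch fronts branch off exactly at (13), for any $\tau>0$ and gains of either sign. For a front of speed $c$ the delay becomes a shift of $\xi$ by $c\tau$. The profile equations define a $C^2$ map from $(U,V)+H^2\times H^2$ to $L^2\times L^2$. At $c=0$ its linearization has kernel $(U',V')$ and cokernel $(U',-V'/\varepsilon)$.

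After the translation is fixed, Lyapunov-Schmidt reduction leaves one equation $cB(c,g_u)=0$. Here $B$ is $C^1$ and even in $c$, and

$$B(0,g_u)=(1+\tau g_u)\|U'\|^2-(1+\tau g_v)\|V'\|^2/\varepsilon=\Theta\|U'\|^2/\delta .$$

The implicit function theorem gives a branch of fronts with speeds $\pm c$ issuing from $\Theta=0$.

When $m\to0$ and $a\to\infty$, we may replace $K$ by $K_0$ to leading order, and $(\int\chi)^2\to3\sqrt2$. Then

$$P(z)\simeq\frac{3m}{\sqrt2\,a}\left[1-\left(1+\frac z{m^2}\right)^{-1/2}\right],\qquad r^2\simeq\frac{9\delta}{8a^3\varepsilon},\qquad b\simeq\frac{3r}{2m^2}. \tag{37}$$

Since $q^6\simeq a^3$, the threshold (13) reduces to the first formula in (1). The maximal delay becomes $\tau_c\simeq3r/[2a\varepsilon(r-\delta)]$.

### B. Transverse instabilities in two dimensions

In the limit (37), the second formula in (1) is the line $r=1$. This line is the exact boundary for the stationary transverse instability, but it is not the only transverse boundary.

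**Result 4.**

*(a) Let $r>1$, and define $k_c>0$ by $P(k_c^2)=k_c^2$. For any delay and any gains with $1+\tau g_u\ge0$ and $1+\tau g_v\ge0$, every mode with $0<k<k_c$ is unstable.*

*(b) For $-\gamma/4\le g_u\le0\le g_v$ and any delay, the front is stable in two dimensions if and only if $r\le1$ and $\Theta>0$.*

*(c) For $g_u,g_v\ge0$, the front is stable in two dimensions for every delay if and only if $r\le1$, $\delta>r$, and (16) holds.*

*(d) Let $r<1$, $1<r/\delta\le1+c_0$ and $g_v=0$. There is a nonempty open set of $(g_u,\tau)$ for which the front is stable in one dimension and against all sufficiently long transverse waves, but has a growing oscillatory mode at some $k\ne0$.*

The conditions in (d) can be met. For $m=1$ and large $a$ one has $r\asymp1/a$. One may then take $\delta$ slightly below $r$, with $\varepsilon=\delta/a$ and $M$ large enough.

Part (a) is an instance of the odd-number limitation of delayed control [14]. For real $\lambda\ge0$, both $p$ and $z$ are nonnegative, so (10) applies. For $0<k<k_c$ we have $f(0,k)=k^2[1-Q(k^2)]<0$, while $f\to+\infty$ as $\lambda\to+\infty$. Hence there is a positive root.

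In (b) and (c), necessity follows from (a) and Result 3. Sufficiency in (b) follows from (35), which cannot hold when $r\le1$ and $k\ne0$.

For sufficiency in (c), suppose there is a root with $\operatorname{Re}\lambda\ge0$ and $k\ne0$. Then $x>0$. Since $J_0\ge0$, Eqs. (9) and (29) give

$$\frac{J_0}{2\delta}(\operatorname{Im}w)^2\le(1-r)k^2+\left(1-\frac r\delta\right)\operatorname{Re}\lambda+\frac{J_0}{\delta}\operatorname{Re}w=\operatorname{Re}P-rx<\frac{bY}{2}.$$

The imaginary part of $p-\delta z$ gives $\Delta\operatorname{Im}w=(\kappa-\delta)y$. By (28), $(\delta-r)^2Y\le\Delta^2(\operatorname{Im}w)^2$. The two inequalities together imply $D(\operatorname{Im}w)^2>0$, which contradicts (16).

For (d), consider the point $(g_u,\tau)=(g_*,\tau_c)$, where $\Theta=D=0$. By (34), $f(\lambda,0)$ has a zero of some order $n\ge3$ at the origin. Thus

$$f(\lambda,k)=f_n\lambda^n+(1-r)k^2+O\!\left(|\lambda|^{n+1}+k^2|\lambda|+k^4\right),\qquad f_n\ne0 , \tag{38}$$

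where the constant in the error may depend on the medium.

For small $k$, the $n$ roots leave the origin along equally spaced directions. Since $n\ge3$, at least one has positive real part. Fix such a $k$. This unstable root persists for all $(g_u,\tau)$ near $(g_*,\tau_c)$. By the proof of Result 3(c), this neighbourhood contains an open set of points that are stable in one dimension, with $g_u$ just above $g_*$ and $\tau$ just above $\tau_P$.

At these points $f(\lambda,0)\ge0$ for real $\lambda\ge0$. Because $P'\le r$ on the positive axis,

$$f(\lambda,k)\ge f(\lambda,0)+(1-r)k^2>0 .$$

The unstable root is therefore not real. Finally, at any one of these points, the only root that approaches the closed right half plane as $k\to0$ is the translation mode, $\lambda\simeq-(1-r)\delta k^2/\Theta<0$. Long waves are thus damped, which proves (d). An expansion to first order in the curvature sees only this last root, and so it misses the instability.

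## IV. CONCLUSION AND REMARKS

Under condition (4) we have determined when the controlled Ising front is stable in one dimension, for every delay and all nonnegative gains. The shifted NIB point of Ref. [6] is the limiting form of one of two boundaries. The other is an oscillatory threshold with a unique frequency, beyond which stability never returns.

Two conclusions of Ref. [6] need to be qualified. For stability, long and short delays with the same product of gain and delay are equivalent under positive feedback on the inhibitor alone, but not under feedback on the activator. Also, the delay leaves the stationary transverse boundary unchanged, yet it can create an oscillatory transverse instability on the stable side of that boundary.

The results have limits. They concern spectral stability of the Ising front, and we have not treated the stability of Bloch fronts or the patterns beyond the oscillatory thresholds. The complete criterion does not cover negative $g_v$, or negative $g_u$ outside the range of Result 3(b). We have not computed $\eta_0$, so the proofs do not certify any particular numerical parameter set, including that of Ref. [6].

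The predictions could be tested in a light-sensitive bistable reaction with patterned delayed illumination. The region (16) and the maximal delay (17) involve only $\delta$ and the two numbers $r$ and $b$, which are properties of the medium without feedback. A direct test would be to stop a Bloch front by feedback on the activator, and then lengthen the delay at fixed $\tau g_u$. The stationary front should lose stability before the delay reaches $\tau_c$.
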